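\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\cQ}{\mathcal Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem*{claim*}{Claim}

\title[The ubiquity theorem for oriented double rays]{A short proof of the ubiquity theorem for oriented double rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gut, Krill and Reich showed that an oriented double ray which is not consistently oriented is ubiquitous exactly when its direction changes a finite, odd number of times.
We give a short, self-contained proof.
One construction handles all double rays with infinitely many changes of direction, periodic or not, and the positive part rests on a simple rule for rerouting rays.
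The only result used without proof is Ramsey's theorem for pairs.
\end{abstract}

\maketitle

\section{Introduction}

A graph or digraph $H$ is \emph{ubiquitous} if a host that has arbitrarily large finite families of disjoint copies of $H$ always has an infinite such family.
Halin proved that the undirected ray and double ray have this property~\cite{Halin65,Halin70}.
For their orientations the answer depends on the \emph{turns}, the vertices at which the direction of the arcs changes.
Gut, Krill and Reich showed first that the ubiquitous oriented rays are those with finitely many turns~\cite{GKR22}, and then proved the following.

\begin{theorem}[{\cite[Theorem 1.3]{GKR23}}]\label{thm:main}
Let $R$ be an oriented double ray that has a turn. Then $R$ is ubiquitous precisely when its number of turns is finite and odd.
\end{theorem}

To our knowledge the case without turns is still open; Hamann and Heuer~\cite{HH26} have reduced it to one-ended host digraphs.

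The proof of Theorem~\ref{thm:main} in~\cite{GKR23} builds on~\cite{GKR22}, and its negative part needs four constructions in all.
One is for an even number of turns and one for periodic double rays.
The remaining double rays are reduced to rays by an analysis of the isomorphisms between their tails, and rays require two further constructions, according to whether their directed subpaths have bounded length.
The positive part needs a lemma that thins out families of copies to make them `forked', and a version of Halin's theorem for rooted pairs of rays.
For the proof of the latter, \cite{GKR23} refers to a similar argument in~\cite{GKR22}, which is based on Menger's theorem.

We prove Theorem~\ref{thm:main} without using any of these results. There are two main simplifications.

First, infinitely many turns are dealt with in a single case.
We glue copies of $R$ together, each time identifying a source with a sink, and choose these vertices so that a path which imitates a fixed tail of $R$ cannot get stuck at them.
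A copy of that tail must then turn at almost every glued vertex it visits, whereas it could pass from one copy of $R$ to another only by not turning.
Periodicity, symmetry and the lengths of directed subpaths play no role.

Second, in the positive part we reroute rays by moving tokens along them, which replaces Menger's theorem and the counting that goes with it.
We allow the copies found in this way to overlap slightly and remove the overlaps at the end by Ramsey's theorem, so no forked families are needed.

Several ideas are borrowed.
Gluing copies so that any two tails meet, and choosing the glued vertices recursively against an enumeration of starting vertices, come from~\cite[Section~4]{GKR22}.
Gluing sources to sinks is used in~\cite{GKR23} for periodic double rays; our point is that the right recursive choice makes it work in general.
Our digraph for an even number of turns is essentially one half of the grid in~\cite{GKR23}, with a shorter verification.
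The recursion in the positive part has the usual form of proofs of Halin's theorem~\cite[Theorem~8.2.5]{Diestel}.
The token rule is an instance of Gale and Shapley's deferred acceptance procedure~\cite{GS62}.
Closely related arguments are known for Pym's linkage theorem on finite paths; see Diestel and Thomassen~\cite{DT06} and Fleiner~\cite{Fleiner03}.

Section~\ref{sec:prelim} fixes the terminology.
The counterexamples are in Section~\ref{sec:negative}, the proof of ubiquity is in Section~\ref{sec:positive}, and Section~\ref{sec:conclusion} puts them together.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\dots\}$.
A \emph{copy} of $H$ in $D$ is a subdigraph of $D$ isomorphic to $H$, and \emph{disjoint} means vertex-disjoint.
Degrees without the prefix in- or out-, and all distances, refer to the underlying undirected graph.
We use Ramsey's theorem~\cite{Ramsey} in the following form: if the $2$-element subsets of $\N$ are coloured with two colours, then there is an infinite subset of $\N$ all of whose $2$-element subsets have the same colour.

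\subsection{Rays and double rays}

\emph{Paths}, \emph{rays} and \emph{double rays} are arbitrary orientations of the undirected graphs of these names.
The first vertex of a ray is its \emph{root}.
A \emph{tail} of a ray or double ray is any ray contained in it.
For a vertex $x$ of a ray $P$, we write $Px$ for the initial segment ending in $x$ and $xP$ for the tail with root $x$.
A ray is an \emph{out-ray} if all its arcs point away from the root, and an \emph{in-ray} if they all point towards it.

A vertex of a path, ray or double ray is a \emph{source} if it has out-degree $2$ and a \emph{sink} if it has in-degree $2$.
The sources and sinks are the \emph{turns}, and they occur alternately.
The turns cut a double ray into consistently oriented pieces, its \emph{phases}.

Suppose that a double ray $R$ has a finite, non-zero number of turns.
Its \emph{core} is the path from its first to its last turn, which may be a single vertex.
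The two rays left after deleting the vertices of the core are its \emph{arms}.
As sources and sinks alternate, $R$ has one in-ray and one out-ray as arms if the number of turns is even, and two arms of the same kind if it is odd.

\subsection{Gluing}\label{sec:gluing}

Given a double ray $R$, let $D_0$ be the union of disjoint copies $R_1,R_2,\dots$ of $R$.
Both of our counterexamples $D$ arise from $D_0$ by identifying disjoint pairs of vertices, where each pair consists of
\[
\text{a vertex of $R_i$ and a vertex of $R_j$, for some $i,j\in\N$ with $j>2i$.}
\]
Vertices and arcs keep their names in this process.
Each $R_i$ is still a copy of $R$ in $D$, and for every $k\in\N$ the copies $R_k,\dots,R_{2k}$ are still disjoint.
So to prove that $R$ is not ubiquitous, it suffices to show that $D$ has no infinite family of disjoint copies of $R$.
(In both constructions the vertices that $R_i$ shares with a given $R_j$ are pairwise non-adjacent in $R_i$, so no parallel or antiparallel arcs arise.)

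\section{Negative results}\label{sec:negative}

We treat an even number of turns first, and then infinitely many.

\subsection{An even, non-zero number of turns}

Here the infinite phases of the copies $R_i$ are arranged as the rows and columns of a grid.

\begin{theorem}\label{thm:even}
If the number of turns of a double ray $R$ is finite, even and positive, then $R$ is not ubiquitous.
\end{theorem}

\begin{proof}
Let $p\ge1$ be the length of the core of $R$, and put $q:=p+1$.
The two infinite phases of $R_i$ are an in-ray $I_i$ with root $s_i$ and an out-ray $O_i$ with root $t_i$, and the core of $R_i$ joins $s_i$ to $t_i$.
For $d\ge 0$, give the vertex of $O_i$ at distance $d$ from $t_i$ the coordinates $(qi,d)$, and give the vertex of $I_j$ at distance $d$ from $s_j$ the coordinates $(d,qj)$.
Whenever $j>2i$, identify the vertices of $O_i$ and $I_j$ with coordinates $(qi,qj)$, and call the resulting vertex a \emph{crossing}.
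This defines $D$.

Let $G\subseteq D$ be the union of all the rays $I_j$ and $O_i$ (Figure~\ref{fig:grid}).
Each arc of $G$ goes one unit to the left or one unit up.
Let $L_i$ be the set of vertices of $G$ with first coordinate $qi$.
It consists of the vertices of $O_i$ and one vertex from each of $I_1,\dots,I_{2i}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.4cm,y=.5cm]
\foreach \b in {1,...,7}{
  \draw[->] (3.8,\b) -- (0,\b);
  \node[left] at (0,\b) {\scriptsize $s_{\b}$};
  \node[right] at (3.8,\b) {\scriptsize $I_{\b}$};
}
\foreach \a in {1,2,3}{
  \draw[->] (\a,0) -- (\a,8);
  \node[below] at (\a,0) {\scriptsize $t_{\a}$};
  \node[above] at (\a,8) {\scriptsize $O_{\a}$};
}
\foreach \a/\b in {1/3,1/4,1/5,1/6,1/7,2/5,2/6,2/7,3/7}{
  \fill (\a,\b) circle (2.2pt);
}
\end{tikzpicture}
\caption{Part of $G$. Two rays share a vertex only at the dots.}
\label{fig:grid}
\end{figure}

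Consider any copy $R'$ of $R$ in $D$.
Its infinite phases are an in-ray $I'$ with root $s'$ and an out-ray $O'$ with root $t'$.

\begin{claim}\label{clm:anchor}
The rays $I'$ and $O'$ lie in $G$, and $s'=s_j$ for some $j$.
\end{claim}

\begin{proof}[Proof of the claim]
Every arc outside $G$ belongs to a finite phase of some $R_i$.
No vertex of such a phase was identified.
So in $D$ no arc enters its first vertex, no arc leaves its last vertex, and its inner vertices have degree $2$.
Hence no in-ray or out-ray uses any of its arcs, and $I',O'\subseteq G$.

Now $s'$ is a vertex of $G$ with in-degree at least $2$ in $D$, so it is a crossing or one of the $s_j$.
By the choice of $q$, every vertex at distance between $1$ and $p$ from a crossing has out-degree $1$ in $D$.
But $t'$ has distance between $1$ and $p$ from $s'$, and out-degree at least $2$.
So $s'$ is not a crossing.
\end{proof}

\begin{claim}\label{clm:columns}
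The copy $R'$ meets every $L_i$, and it contains all but finitely many vertices of some $L_i$.
\end{claim}

\begin{proof}[Proof of the claim]
Follow $I'$ from its root, whose first coordinate is $0$ by Claim~\ref{clm:anchor}.
Each step goes one unit to the right or one unit down.
As coordinates are non-negative, only finitely many steps go down.
So the first coordinate takes every non-negative integer value, and $I'$ meets every $L_i$.

Likewise, only finitely many steps of $O'$ go to the left.
So $O'$ contains a tail of some $O_i$, and with it all but finitely many vertices of $L_i$.
\end{proof}

Given a family of disjoint copies of $R$ in $D$, pick one of them.
By Claim~\ref{clm:columns} it misses only finitely many vertices of some $L_i$, and every other member of the family contains one of these vertices.
So the family is finite.
\end{proof}

\subsection{Infinitely many turns}

This time we glue sources to sinks, one pair after another.

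\begin{theorem}\label{thm:infinite}
If a double ray $R$ has infinitely many turns, then $R$ is not ubiquitous.
\end{theorem}

\begin{proof}
Fix a tail $T=w_0w_1\dots$ of $R$ with infinitely many turns.
Call a path $u_0\dots u_k$ a \emph{$T$-path} if $u_\ell\mapsto w_\ell$ is an isomorphism from it to $Tw_k$.
A $T$-path is \emph{stuck} in a digraph if it is not an initial segment of a longer $T$-path in that digraph.

Let $v_1,v_2,\dots$ enumerate the vertices of $D_0$.
Let $(A_1,B_1),(A_2,B_2),\dots$ enumerate all pairs consisting of a tail of some $R_i$ and a tail of some $R_j$ with $j>2i$, both with infinitely many turns.
For $n=1,2,\dots$ we obtain $D_n$ from $D_{n-1}$ by identifying a source $x_n$ of $A_n$ with a sink $y_n$ of $B_n$, and we call the new vertex $z_n$.
We choose $x_n$ and $y_n$ among the vertices not yet identified, and so that
\begin{equation}\tag{$*$}\label{eq:star}
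\text{no $T$-path that is stuck in $D_{n-1}$ and starts in $\{v_1,\dots,v_n\}$ ends in $x_n$ or $y_n$.}
\end{equation}

To see that this is possible, note that the vertices $z_1,\dots,z_{n-1}$ have degree $4$ in $D_{n-1}$ and all others have degree $2$.
Of two distinct stuck $T$-paths starting in a vertex $v$, neither is an initial segment of the other, so they leave one of $v,z_1,\dots,z_{n-1}$ by different arcs.
Hence only finitely many stuck $T$-paths start in $v$.
Thus only finitely many vertices are excluded, while $A_n$ has infinitely many sources and $B_n$ has infinitely many sinks.

Let $D$ be obtained from $D_0$ by making all these identifications.

\begin{claim*}
Every copy $S=u_0u_1\dots$ of $T$ in $D$ has a tail in some $R_i$.
\end{claim*}

\begin{proof}[Proof of the claim]
Say that $S$ \emph{switches} at a vertex if it has two arcs there and they belong to different copies $R_i$.
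This can happen only at a vertex $z_n$.
One of the two arcs then leaves $x_n$ and the other enters $y_n$, so $S$ does not switch at any of its turns.

Regard the first arc of $S$ as an arc of $D_0$, and let $v_m$ be its end corresponding to $u_0$.
We show that $S$ switches at no $z_n$ with $n\ge m$.
Then it switches only finitely often, and the claim follows.

Suppose otherwise, and let $u_k=z_n$ be the first vertex along $S$ at which $S$ switches and for which $n\ge m$.
All earlier switches are at vertices among $z_1,\dots,z_{m-1}$, which are already present in $D_{n-1}$.
So the arcs of $Su_k$ form a $T$-path $P$ in $D_{n-1}$ that starts in $v_m$ and ends in $x_n$ or $y_n$.
By~\eqref{eq:star}, $P$ extends to a longer $T$-path in $D_{n-1}$.
This path uses both arcs at the last vertex of $P$, and therefore has a turn there.
Hence $w_k$ is a turn of $T$, and so $u_k$ is a turn of $S$.
But $S$ switches at $u_k$, a contradiction.
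\end{proof}

Suppose that $D$ contains infinitely many disjoint copies of $R$.
Each of them contains a copy of $T$ and thus, by the claim, a tail of some $R_i$ with infinitely many turns.
No $R_i$ has three disjoint tails, so infinitely many indices occur here, among them two indices $i,j$ with $j>2i$.
The corresponding tails form one of the pairs $(A_n,B_n)$.
So both contain $z_n$, although they lie in disjoint copies of $R$.
\end{proof}

\section{Positive results}\label{sec:positive}

We need one lemma, which reroutes $m$ disjoint out-rays so that they meet at most $m$ rays of another family.

\begin{lemma}\label{lem:tokens}
Let $P_1,\dots,P_m$ be disjoint out-rays in a digraph $D$, and let $\cQ$ be a set of disjoint out-rays in $D$.
Then there are disjoint out-rays $P_1',\dots,P_m'$ in $D$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:form} each $P_i'$ equals either $P_i$, or $P_ix\cup xQ$ for some $Q\in\cQ$ and some common vertex $x$ of $P_i$ and $Q$;
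\item\label{it:few} $P_1'\cup\dots\cup P_m'$ meets at most $m$ rays of $\cQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put a token on the root of each $P_i$.
The tokens will move in rounds $1,2,\dots$, and a vertex counts as \emph{visited} once a token has stood on it.
A token is \emph{parked} if it stands on a ray $Q\in\cQ$ and no later vertex of $Q$ has been visited so far.
In each round, every token that is not currently parked moves one step along its ray $P_i$.

At any time only finitely many vertices have been visited.
If some of them lie on $Q\in\cQ$, then the last of these along $Q$ carries a token, because the token that visited it has been parked there ever since.
So at any time at most $m$ rays of $\cQ$ contain visited vertices.
As visited vertices stay visited, the same bound holds for the whole process.

If the token on $P_i$ moves infinitely often, let $P_i':=P_i$.
Otherwise it is eventually parked for ever at a vertex $x_i$ of some $Q_i\in\cQ$, and we let $P_i':=P_ix_i\cup x_iQ_i$.
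In this case no vertex of $Q_i$ after $x_i$ is ever visited, so $P_i'$ is an out-ray.
Moreover, the rays $Q_i$ are distinct, since their last visited vertices $x_i$ are distinct.

The vertices of $P_i'$ that are ever visited lie on $P_i$, and any others lie on $Q_i$.
Hence $P_1',\dots,P_m'$ are disjoint.
Every ray of $\cQ$ that meets one of them contains a visited vertex, which gives~\ref{it:few}.
\end{proof}

\begin{theorem}\label{thm:odd}
If the number of turns of a double ray $R$ is finite and odd, then $R$ is ubiquitous.
\end{theorem}

\begin{proof}
Let $D$ contain arbitrarily many disjoint copies of $R$.
Reversing all arcs of both $R$ and $D$ if necessary, we may assume that the two arms of $R$ are out-rays.
For every $n\in\N$ we construct copies $R_1^n,\dots,R_n^n$ of $R$ in $D$ such that
\begin{enumerate}[label=(\alph*)]
\item\label{it:disjoint} their $n$ cores are pairwise disjoint, and their $2n$ arms are pairwise disjoint;
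\item\label{it:converge} for $i\le n$, the copies $R_i^n$ and $R_i^{n+1}$ have the same core and agree on the first $n$ vertices of each arm.
\end{enumerate}
The core of one copy is allowed to meet an arm of another.

Let $R_1^1$ be any copy.
Given $R_1^n,\dots,R_n^n$, let $P_1,\dots,P_{2n}$ be their arms.
Let $X$ be the finite set consisting of the vertices of their cores and the first $n$ vertices of each arm.
Among $|X|+2n+1$ disjoint copies of $R$ we can choose $2n+1$ that avoid $X$.
Let $\cQ$ be the set of their arms, and apply Lemma~\ref{lem:tokens} to $P_1,\dots,P_{2n}$ and $\cQ$.

The rays of $\cQ$ avoid $X$.
So by~\ref{it:form}, each $P_k'$ has the same first $n$ vertices as $P_k$ and avoids the core of the copy to which $P_k$ belongs.
Replacing every $P_k$ by $P_k'$ therefore gives copies $R_1^{n+1},\dots,R_n^{n+1}$ of $R$ that satisfy~\ref{it:converge}.
By~\ref{it:few}, one of the $2n+1$ chosen copies has both arms disjoint from all the $P_k'$.
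We take it as $R_{n+1}^{n+1}$.
Its core avoids $X$, so~\ref{it:disjoint} holds again.

By~\ref{it:converge}, for each $i$ the copies $R_i^n$ converge as $n\to\infty$ to a copy $R_i^\infty$ of $R$, every finite part of which lies in $R_i^n$ for all large $n$.
By~\ref{it:disjoint}, the cores of the $R_i^\infty$ are pairwise disjoint, and so are their arms.
Thus two of these copies meet only if the core of one meets an arm of the other.
If the core of $R$ has $c$ vertices, then each core meets at most $c$ arms.
So among any $N$ of the $R_i^\infty$ at most $cN$ pairs meet, and $cN<\binom N2$ for $N>2c+1$.
Hence there is no infinite set of indices for which the $R_i^\infty$ meet pairwise.
By Ramsey's theorem, there is an infinite set of indices for which they are pairwise disjoint.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

It remains to combine the three cases.

\begin{restated}
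Let $R$ be an oriented double ray that has a turn. Then $R$ is ubiquitous precisely when its number of turns is finite and odd.
\end{restated}

\begin{proof}
A finite, odd number of turns makes $R$ ubiquitous by Theorem~\ref{thm:odd}.
Otherwise the number of turns is even and positive, or infinite, and $R$ is not ubiquitous by Theorem~\ref{thm:even} or Theorem~\ref{thm:infinite}, respectively.
\end{proof}

The same arguments reprove the characterisation of ubiquitous rays from~\cite{GKR22}.
For a ray $R$ with infinitely many turns, take $T:=R$ in the proof of Theorem~\ref{thm:infinite}.
For a ray with finitely many turns, follow the proof of Theorem~\ref{thm:odd} with an initial segment containing all turns as the core, and with one arm instead of two.

\end{document}
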